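# Near-the-origin exponent of Dirac wave functions: the radiative correction to all orders in $Z\alpha$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The divergence of the $nS_{1/2}$ Dirac wave functions at the origin is governed by the anomalous dimension of a local electron–nucleus operator. This anomalous dimension is known to all orders in $Z\alpha$ in the external-field approximation, but its radiative corrections are known in full only through three loops. We determine the complete $O(\alpha)$ correction to all orders in $Z\alpha$, and with it the scaling of the Wilson coefficient in the operator product expansion (OPE) of relativistic QED. The self-energy part reduces to a convergent sum of one-dimensional integrals, and the five-loop $Z^4\alpha^5$ coefficient is obtained in closed form. At three loops we confirm the photonic part of the published result and correct its vacuum-polarization part. This changes the $Z^2\alpha^3$ coefficient used in nuclear beta decay from $6-\pi^2/3$ to $32/9-\pi^2/3$.

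***Introduction.*** The Coulomb solutions of the Dirac equation [1] with $j=\frac12$ behave as $r^{\sqrt{1-Z^2\alpha^2}-1}$ near a point nucleus. Huang, Jia and Yu [2] interpreted this singularity as a Wilson coefficient. In a nonrelativistic effective theory they obtained the anomalous dimension at order $Z^2\alpha^2$ and resummed the leading logarithms. In relativistic QED they met a gauge-dependent logarithm at order $Z\alpha$, and concluded that the OPE does not describe distances below the Compton wavelength.

The subject has since advanced through work on beta decay. Hill and Plestid [3] obtained the relativistic Wilson coefficient and anomalous dimension to all orders in $Z\alpha$ in an external Coulomb field. Borah, Hill and Plestid [4] computed the $Z^2\alpha^3$ term and found a symmetry relating different powers of $Z$. They identified $Z^2\alpha^4$ and $Z^4\alpha^5$ as the leading unknown terms. Recent two-loop calculations concern the matrix elements [5,6], and the three-loop result of [4] remains the input for the evolution [6].

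In this Letter we compute the entire series $\alpha(Z\alpha)^{2n}$. We use the conformal map of a Wilson line to $H^2\times S^2$, which was applied to the external-field exponents in [7]. The new step is to encode the Dirac–Coulomb propagator in one scalar function, after which the self-energy can be evaluated with no expansion in $Z\alpha$.

***The operator product and the key result.*** Let $N_Z$ annihilate a static point nucleus of charge $Z$, and let $\Psi$ be the electron field. The product $\Psi N_Z$ of [2] is charged unless $Z=1$. As in [4], we restore neutrality by creating a nucleus of charge $Z-1$. For $r\ll1/m$,

$$
\Psi(\mathbf r)\,[N^\dagger_{Z-1}N_Z](0)=\big[\mathcal C(r,\mu)+i\gamma^0\boldsymbol\gamma\!\cdot\!\hat{\mathbf r}\,\mathcal D(r,\mu)\big]\,\mathcal O(\mu)+\cdots,\qquad \mathcal O=[N^\dagger_{Z-1}N_Z\Psi]_R .
\tag{1}
$$

The gauge-invariant operator $\mathcal O$ also mediates beta decay. We work in the $\overline{\rm MS}$ scheme with $n_e$ light fermions of unit charge, and define

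$$
\frac{d\mathcal O}{d\ln\mu}=-\gamma_{\mathcal O}\mathcal O,\qquad g^2=Z(Z-1)\alpha^2=-b^2,\qquad \nu_\kappa=\sqrt{\kappa^2-g^2},\qquad \nu=\nu_1 .
$$

Our key result, valid for $0\le g<1$ up to $O(\alpha^2)$ at fixed $g$, is

$$
\boxed{\;\gamma_{\mathcal O}=\nu-1-\frac{\alpha}{2\pi\nu}\,J(g)+\frac{n_e\alpha}{\pi\nu}\Big[\frac59g^2-\frac{1-\nu}{3}+g\,q(g)\Big].\;}
\tag{2}
$$

Here $q$ is the Wichmann–Kroll charge, recalled in (20). To define $J$, put $E=e^t=1+u$ and $p=u/E$, and let a dot denote $\partial_t$. The equation $\ddot w=(b^2+\kappa^2/p)w$ has the solutions

$$
w_\kappa=E^{-\nu_\kappa}\frac{{}_2F_1(\nu_\kappa+b,\nu_\kappa-b;1+2\nu_\kappa;1/E)}{{}_2F_1(\nu_\kappa+b,\nu_\kappa-b;1+2\nu_\kappa;1)},\qquad
f=u\varphi=uE^b\,{}_2F_1(1+b+\nu,1+b-\nu;2;-u),
\tag{3}
$$

the second being for $\kappa=1$. At $b=0$, $w_\kappa$ reduces to the Legendre combination $\omega_\kappa=\kappa[Q_{\kappa-1}-Q_\kappa](1+2u)$. With $k_0=\frac12(E\dot\varphi+b^2)$,

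$$
J=\nu+\frac12+\int_0^\infty\!dt\,\Big\{2b^2fw_1+\sum_{\kappa=1}^\infty\frac2\kappa\,w_\kappa\big[(k_0-2b^2Ef)\,\omega_\kappa+b^2f\dot\omega_\kappa\big]\Big\}.
\tag{4}
$$

The integrand decays exponentially, because the two terms that tend to constants cancel. At large $\kappa$ the modes are confined to $t\lesssim\kappa^{-2}$, so the sum converges like $\sum\kappa^{-3}$.

Expanding (2) as in Appendix A gives

$$
\gamma_{\mathcal O}=\nu-1+\frac{\alpha}{4\pi}\big[-3+C_3\,g^2+C_5\,g^4+O(g^6)\big],
\tag{5}
$$

$$
C_3=2-\frac{\pi^2}{3}+\frac{14}{9}n_e,\qquad
C_5=\frac{19}{4}-\frac{7\pi^2}{24}-6\zeta_3+\frac{43\pi^4}{960}+n_e\Big(\frac{2\pi^2}{3}-\frac83\zeta_3-\frac52\Big).
\tag{6}
$$

The rest of the Letter derives these formulas.

***Renormalization of the local operator: the monopole photon.*** The anomalous dimension does not depend on $m$, so we set $m=0$. We first omit closed fermion loops. The theory is then conformal, and $\frac32+\gamma_{\mathcal O}$ is the energy of a state on $\mathbb R\times S^3$. This state contains one electron, a charge $Z$ at the north pole and a charge $1-Z$ at the south pole. At order $\alpha$ the photon multipoles $\ell$ about the polar axis contribute additively, and each is separately gauge invariant.

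The $\ell=0$ field is fixed by Gauss's law. Let $n$ and $\bar n=1-n$ be the electron numbers north and south of the latitude $\vartheta$. The field energy is

$$
\frac\alpha2\int d\vartheta\,\sec^2\!\vartheta\,(Z-n)^2=\frac\alpha2\int d\vartheta\,\sec^2\!\vartheta\,\big[Z^2-(2Z-1)n-n\bar n\big].
\tag{7}
$$

Pure power divergences in (7) renormalize the nuclear masses. The term linear in $n$ is the potential $-g\tan\vartheta$ with $g=(Z-\frac12)\alpha$. This agrees with our definition of $g^2$ up to $\alpha^2/4$, which is beyond our accuracy.

The $j=\frac12$ radial Hamiltonian is $H=-i\sigma_3\partial_\vartheta+\sigma_1\sec\vartheta-g\tan\vartheta$. Its lowest positive eigenvalue is $\frac12+\nu$, with eigenfunction

$$
\psi_0\propto\cos^\nu\!\vartheta\;e^{g\vartheta}\big(e^{i(\vartheta-\delta)/2},\,e^{-i(\vartheta-\delta)/2}\big)^T,\qquad \sin\delta=g .
$$

This gives the leading term $\nu-1$ in (2).

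The term $-n\bar n$ is a perturbation. Its vacuum value belongs to an unbroken line of charge $Z-\frac12$, whose ground state is the identity operator and has zero energy. By Wick's theorem the remainder, apart from closed loops, is

$$
\delta\gamma_{0}=-\frac\alpha2\int_{\vartheta<\vartheta'}\!d\vartheta\,d\vartheta'\,(\tan\vartheta'-\tan\vartheta)\,{\rm Re}\,\psi_0^\dagger(\vartheta)\,{\rm sgn}H(\vartheta,\vartheta')\,\psi_0(\vartheta').
\tag{8}
$$

The kernel of ${\rm sgn}H$ is twice the equal-time propagator, which is the $\kappa=1$ term of (12) below:

$$
{\rm sgn}H=\frac{i\sigma_3\,{\rm sgn}(\vartheta-\vartheta')\,w_1/\sqrt u+(g\sigma_2w_1-\sigma_1\dot w_1)/\sqrt E}{2\pi\sqrt{\cos\vartheta\cos\vartheta'}},\qquad
E=\frac{\cos^2 s}{\cos\vartheta\cos\vartheta'},\quad s=\frac{\vartheta+\vartheta'}2 .
$$

In the variables $s$ and $t=\ln E$, the measure in (8) is $2\,ds\,dt$ and the integral factorizes:

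$$
\delta\gamma_0=-\frac{\alpha}{2\pi}\int_0^\infty\!dt\,e^{-\nu t}\Big\langle w_1-\frac{\dot w_1\cos(s-\delta)+g\,w_1\sin(s-\delta)}{\cos s}\Big\rangle .
$$

The average is taken with the weight $\cos^{2\nu}\!s\;e^{2gs}$, for which $\langle\tan s\rangle=g/\nu$. It therefore equals $w_1-\dot w_1/\nu$, and the integrand is a total derivative. Since $w_1(0)=1$,

$$
\delta\gamma_0=-\frac{\alpha}{2\pi\nu}.
\tag{9}
$$

This is the shift $\nu^2\to\nu^2-\alpha/\pi$, the curved-space counterpart of the mass shift in two-dimensional gauge theory [8].

***Propagators on $H^2\times S^2$.*** The multipoles $\ell\ge1$ do not couple to the nuclei. They contribute only through the electron self-energy. Dividing the metric by $\cos^2\vartheta$ gives $H^2\times S^2$, on which the Coulomb field is a uniform magnetic field of imaginary strength $b$. We compute for real $b$ and continue to $b^2=-g^2$, which is valid order by order in $b$.

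Let $\sigma$ and $\theta$ be the geodesic distances from a point $x_0$ on the two factors, and put

$$
u=\sinh^2\frac\sigma2,\qquad v=\sin^2\frac\theta2,\qquad \bar v=1-v,\qquad \rho=u+v .
$$

The volume element is $16\pi^2du\,dv$. We use the frame and gauge obtained by parallel transport from $x_0$. With $\gamma_*$ the chirality on $H^2$,

$$
\not\!D=\not\!D_H+\not\!D_S=\gamma^\sigma\Big[\partial_\sigma+\big(\tfrac12+b\gamma_*\big)\tanh\frac\sigma2\Big]+\gamma^\theta\Big[\partial_\theta-\tfrac12\tan\frac\theta2\Big]+\text{azimuthal derivatives}.
$$

The azimuthal terms give $1/\sinh\sigma$ when acting on $\gamma^\sigma$, and $1/\sin\theta$ when acting on $\gamma^\theta$. For a scalar function $W(u,v)$, define

$$
\Phi[W]=\gamma^\sigma\sqrt{\frac{\bar v}{u}}\;W_v-\gamma^\theta\,\frac{\dot W-b\gamma_*W}{\sqrt{vE}} ,
\tag{10}
$$

where the subscript on $W_v$ denotes a derivative. In $\not\!D\Phi$ the terms without $\gamma^\sigma\gamma^\theta$ cancel identically, leaving

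$$
\not\!D\,\Phi[W]=-\frac{\gamma^\sigma\gamma^\theta}{\sqrt{uv}}\Big[p(\ddot W-b^2W)+v\,(\bar vW_v)_v\Big].
\tag{11}
$$

Separating variables gives the electron propagator,

$$
S(x,x_0)=-S(x_0,x)^\dagger=\frac{\Phi[W]}{16\pi^2},\qquad W=\sum_{\kappa\ge1}w_\kappa(t)\,[P_{\kappa-1}-P_\kappa](1-2v).
\tag{12}
$$

At $u=0$ the sum telescopes to a unit step at $v=0$, which produces the delta-function source. At $b=0$ one has $W=v/\rho$, and this is also the leading form at small $\rho$ for any $b$.

Equation (11) also shows that $\Phi[vf]$ is a regular $j=\frac12$ solution. It is normalized by $\not\!D_H\Phi=-\not\!D_S\Phi=1$ at $x_0$.

In the Feynman gauge of $H^2\times S^2$, the photon propagator with $\ell=0$ removed is diagonal. Its components along the two factors are $\Delta_H/16\pi^2$ and $\Delta_S/16\pi^2$, where

$$
\Delta_H=\frac1\rho-\frac{\Lambda}{E},\qquad \Lambda=1+\ln\frac\rho u,\qquad \Delta_S=\frac1\rho+\frac1{\bar v}\ln\frac\rho E .
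\tag{13}
$$

To verify this, let $\Box=\partial_u uE\partial_u+\partial_v v\bar v\partial_v$. These functions satisfy the vector Laplace equations $(\Box+1/E)\Delta_H=0$ and $(\Box-1/\bar v)\Delta_S=0$. They have the free singularity $1/\rho$, are regular at $v=1$, and fall as $u^{-2}$. Finally, $\int_0^1\Delta_H\,dv=0$.

***Self-energy from the higher multipoles.*** The self-energy $\Sigma=e^2D_{\mu\nu}\gamma^\mu S\gamma^\nu$ commutes with the isometries. On a joint eigenspace of $\not\!D_H^2$ and $\not\!D_S^2$ it therefore acts as $c_H\not\!D_H+c_S\not\!D_S$, plus terms with an extra $\gamma_*$. At first order the latter are removed by rescaling the two chiralities.

The corrected Dirac equation thus replaces $\kappa=1$ by $1+c_S-c_H$, so that $\delta\nu=(c_S-c_H)/\nu$. By the normalization of $\Phi[vf]$,

$$
c_H-c_S=\tfrac14{\rm tr}\,(\Sigma\Phi[vf])(x_0).
$$

Contraction with the two gamma matrices of $H^2$ annihilates $\gamma^\sigma$, and sends $\gamma^\theta\to-2\gamma^\theta$ and $\gamma^\theta\gamma_*\to2\gamma^\theta\gamma_*$. Contraction with those of $S^2$ annihilates $\gamma^\theta$ and sends $\gamma^\sigma\to-2\gamma^\sigma$. Hence

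$$
\delta\gamma_{\ge1}=-\frac{\alpha}{2\pi\nu}\int dt\,dv\;\mathcal I,\qquad
\mathcal I=\frac{\bar v\Delta_S\,W_vf}{p}+\Delta_H\,\mathcal E,\qquad \mathcal E=\dot W\dot f-b^2Wf .
\tag{14}
$$

Gauge-invariant isotropic regulators differ only by a multiple of $\not\!D$, which drops out of $c_H-c_S$. We exclude the ball $\rho<\rho_0$ and let $\rho_0\to0$. The limit exists because the singular part of $\mathcal I$ is $(u-v)/\rho^3$, which integrates to zero at fixed $\rho$.

We now move all derivatives off $W$. Equations (11) and (13) give

$$
(\bar v\Delta_S)_v=-\frac{\bar v}{\rho^2},\qquad \Delta_H=\frac{\bar v}\rho-\partial_t(p\Lambda),\qquad p\,\dot{\mathcal E}=\dot Wf-\dot f\,v(\bar vW_v)_v .
$$

It follows that $\mathcal I=WK'+\partial_tN^t+\partial_vN^v$, with

$$
\begin{aligned}
K'&=\Big(\frac fp+\dot f\Big)\Big(\frac E{\rho^2}-\frac{2\bar v}\rho\Big)-\frac{2b^2\bar vf}{\rho},\\
N^t&=\frac{\bar vW\dot f}\rho+\Lambda\,(Wf-p\mathcal E),\qquad
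N^v=\frac{\bar v\Delta_SWf}{p}-\bar v\dot f\,\big[v\Lambda W_v-W(v\Lambda)_v\big].
\end{aligned}
\tag{15}
$$

Next define $\mathcal LR=\ddot R-b^2R+p^{-1}\partial_v[\bar v(vR)_v]$. For any $R$, the equation for $W$ implies

$$
W\mathcal LR=\partial_tM^t+\partial_vM^v,\qquad M^t=W\dot R-\dot WR,\qquad M^v=\frac{\bar v}{p}\big[W(vR)_v-vRW_v\big].
$$

Choose $R=f\ln(\rho/E)+h/\rho$ with $h=\frac12(f+\dot f-1)$. Direct differentiation gives

$$
\mathcal L\Big[f\ln\frac\rho E\Big]=\frac{2\bar v\dot f+(2\bar v-1)f/p}{\rho},\qquad
\mathcal L\Big[\frac h\rho\Big]=\frac{\ddot h-b^2h}{\rho}-\frac{2E\dot h}{\rho^2}.
$$

Therefore $\mathcal I=WK+{\rm div}(N-M)$, where the kernel

$$
K=K'+\mathcal LR=\frac{k_0}{\rho}-b^2f\Big(\frac{2\bar v}{\rho}+\frac E{\rho^2}\Big)
\tag{16}
$$

vanishes at $b=0$. The outward flux of $N-M$ has four parts.

- At $v=0$ and $v=1$ it vanishes.
- At $t=0$, $N^t-M^t=-1-\ln v$, which integrates to zero.
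- As $t\to\infty$ only $\kappa=1$ survives. The Wronskian $w_1\dot f-\dot w_1f=1$ gives the flux $\lim(\nu^2w_1f-\dot w_1\dot f)=\nu$.
- On $\rho=\rho_0$, the $1/\rho$ singularities cancel in $N^t-M^t$, while $N^v-M^v\simeq v/\rho^2$. The flux is $-\frac12$.

Adding (9), the total self-energy shift is $-\alpha J/2\pi\nu$, with

$$
J=\nu+\frac12+\int_0^\infty\!dt\int_0^1\!dv\;WK .
\tag{17}
$$

The angular integrals follow from Neumann's formula,

$$
\int_0^1\frac{P_{\kappa-1}-P_\kappa}{\rho}\,dv=\frac{2\omega_\kappa}{\kappa},\qquad \int_0^1(P_{\kappa-1}-P_\kappa)\,dv=\delta_{\kappa1},
$$

and they turn (17) into (4).

No constant has been fitted, so known results provide tests. At $g=0$, $J=\frac32$ gives the one-loop anomalous dimension $-3\alpha/4\pi$ [9]. At the next order we obtain $2-\pi^2/3$, which is exactly the sum of the three-loop diagrams without fermion loops in [4].

***Vacuum polarization.*** At order $\alpha$, closed loops only modify the static potential. Put $\mu_r=e^{-\gamma_E}/r$. For $r\ll1/m$ the potential is $-g_e(r)/r$, with

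$$
g_e=g(\mu_r)\Big(1-\frac{5n_e\alpha}{9\pi}\Big)-\frac{n_e\alpha}\pi\,q(g),
\tag{18}
$$

$$
\beta\equiv\frac{d\ln g_e}{d\ln r}=-\frac{2n_e\alpha}{3\pi}.
\tag{19}
$$

The first term of (18) is the Uehling potential. The second is the induced point charge [10]:

$$
q=4\sum_{\kappa\ge1}\kappa\big[{\rm Im}\,\Omega(\nu_\kappa-ig)+g\,\Omega'(\kappa)\big]=\Big(\frac{\pi^2}6-\frac23\zeta_3-\frac79\Big)g^3+O(g^5),
\tag{20}
$$

where $\Omega(z)=\ln\Gamma(z)+\frac12\ln z-z\psi(z)$ and $\psi$ is the digamma function.

Let $F$ be the large radial component, and let $y$ be the ratio of the small component to $F$. They obey

$$
rF'=-g_eyF,\qquad ry'=g_e(1+y^2)-2y .
$$

To first order in $\beta$, the regular solution is $y=y_0(1-\beta/2\nu^2)$ with $y_0=[1-\nu(g_e)]/g_e$. Thus

$$
\frac{d\ln F}{d\ln r}=\nu(g_e)-1+\beta\,\frac{1-\nu}{2\nu^2}.
\tag{21}
$$

To convert to $\overline{\rm MS}$ we use the external-field Wilson coefficient of Ref. [3], Eq. (44):

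$$
\mathcal C=c(g)\,(\mu/\mu_r)^{\nu-1},\qquad c(g)=\frac{1+\nu}{2\sqrt\nu}.
$$

Setting $\mu=\mu_r$ in (1) gives $d\ln F/d\ln r=\gamma_{\mathcal O}+d\ln c/d\ln r$, where $d\ln c/d\ln r=\beta(1-\nu)^2/2\nu^2$. Corrections of order $\alpha$ to $c$ affect this relation only at order $\alpha^2$. The closed-loop result is therefore

$$
\gamma_{\mathcal O}=\nu(g_e)-1+\beta\,\frac{1-\nu}{2\nu}.
$$

Inserting (18) and (19) gives the last term of (2), which completes the derivation.

This term contributes $\frac{14}9n_e$ to $C_3$, whereas the corresponding diagrams of [4] contribute $4n_e$. In Appendix B we recompute those diagrams with the regulator of [4], obtain $\frac{14}9n_e$ again, and locate the difference.

***RGE for the Wilson coefficient.*** In a covariant gauge with parameter $\xi$, the two factors on the left of (1) have anomalous dimensions $\xi\alpha/4\pi$ and $(\xi-3)\alpha/4\pi$ [4,9]. The renormalization group equation (RGE) is therefore

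$$
\frac{d\ln\mathcal C}{d\ln\mu}=\gamma_{\mathcal O}+\frac{3\alpha}{4\pi}-\frac{\xi\alpha}{2\pi},
\tag{22}
$$

and the same equation holds for $\mathcal D$. At one loop only the last term survives. For the neutral product (1), the early logarithm encountered in [2] is thus independent of $Z$ and proportional to $\xi$.

In Landau gauge that logarithm is absent, and

$$
\mathcal C(r,\mu)=\big[c\big(g(\mu_r)\big)+O(\alpha)\big]\exp\int_{\mu_r}^{\mu}\frac{d\mu'}{\mu'}\Big[\nu-1+\frac{\alpha}{4\pi}\big(C_3g^2+C_5g^4+\cdots\big)\Big].
\tag{23}
$$

The couplings in the integrand run with $\mu'$, and the full series is given by (2). Keeping only $\nu-1\simeq-Z^2\alpha^2/2$ at fixed coupling returns the scaling found in [2]. Equation (23) extends it below the Compton wavelength, with every logarithm of order $\alpha(Z\alpha)^{2n}$ included.

***Summary.*** We have obtained the first radiative correction to the near-the-origin exponent as an exact function of $Z\alpha$. Together with the symmetry of [4], Eq. (2) fixes the two highest nonvanishing powers of $Z$ at every loop order. For $n_e=1$ the new five-loop coefficient is $C_5\simeq-0.104$.

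The three-loop coefficient becomes $C_3=32/9-\pi^2/3\simeq0.266$, in place of $2.710$. In a beta-decay rate evolved from $\mu_H$ down to $\mu_L$, this is a relative change of

$$
\frac{11\alpha}{9\pi}\,g^2\ln\frac{\mu_H}{\mu_L},
$$

about $10^{-4}$ per unit of the logarithm at $Z=27$.

We have not computed the terms of order $\alpha^2$ at fixed $g$, which include the four-loop $Z^2\alpha^4$ coefficient, or the nonlogarithmic $O(\alpha)$ constant in (23).

## Appendix A: Expansion of $J$

Put $x=1/E$, $L=-\ln(1-x)$, $\omega=\omega_1=1-uL$ and $Q_1=L/2-\omega$. All integrals below run over $0<t<\infty$.

*The free part of $W$.* For $W=v/\rho$,

$$
\int_0^1WK\,dv=k_0(L-x)+b^2f\Big(4\omega-2L-\frac{x}{2u}\Big).
$$

Integrating by parts with $\partial_t(u^2\dot\varphi)=b^2u^2\varphi$, the contribution to $J$ is

$$
b^2\Big[\frac{\zeta_2-1}2-\int\varphi\,\Big(3uQ_1+\frac x2\Big)dt\Big].
\tag{A1}
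$$

Here $\varphi=1+b^2\varphi_1+\cdots$, with

$$
\dot\varphi_1=\frac12+\frac{t-u}{u^2},\qquad \varphi_1=\frac t2+1-\zeta_2-\frac{t\omega}u+{\rm Li}_2(x).
$$

The integrals we need follow by expanding in $x$. One uses $\int x^n{\rm Li}_2\,dt=\zeta_2/n-H_n/n^2$ and Euler's sums $\sum H_n/n^2=2\zeta_3$ and $\sum H_n/n^3=\frac54\zeta_4$, where $H_n$ are the harmonic numbers.

| Integrand | Integral |
|---|---|
| $uQ_1$ | $\frac12\zeta_2-\frac34$ |
| $t\,uQ_1$ | $\frac12\zeta_3-\zeta_2+\frac98$ |
| $({\rm Li}_2-\zeta_2)\,uQ_1$ | $-\frac58\zeta_4+2\zeta_3-\frac54\zeta_2+\frac14$ |
| $t\,\omega L$ | $\frac12\zeta_4-3\zeta_3+2\zeta_2$ |
| $t\,\omega^2$ | $\frac12\zeta_4-4\zeta_3+\frac52\zeta_2+\frac14$ |
| $x\varphi_1$ | $\frac72-2\zeta_2$ |
| $u\omega\,{\rm Li}_2$ | $-\frac54\zeta_4-\frac52\zeta_3+3\zeta_2-\frac14$ |
| $u\omega(\frac12-u\omega)$ | $-2\zeta_3+\frac53\zeta_2-\frac{11}{48}$ |

Thus (A1) equals

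$$
b^2\Big(\frac54-\zeta_2\Big)+b^4\Big(\frac98\zeta_4+\frac34\zeta_3+\frac14\zeta_2-\frac{43}{16}\Big)+O(b^6).
\tag{A2}
$$

*The first correction to $W$.* Write $w_\kappa=\omega_\kappa+b^2w^{(1)}_\kappa+\cdots$. The remaining $b^4$ term in (4) is $\sum_\kappa2T_\kappa/\kappa$, where $T_\kappa=\int w_\kappa^{(1)}s_\kappa\,dt$ and

$$
s_\kappa=u\dot\omega_\kappa+\Big[\frac12+E\Big(\frac14-\frac1{2u}+\frac t{2u^2}-2u\Big)\Big]\omega_\kappa+u\,\delta_{\kappa1}.
$$

Let $\mathcal H=\partial_t^2-\kappa^2/p$. Since $\mathcal Hw^{(1)}_\kappa=\omega_\kappa$ and $w_\kappa^{(1)}(0)=0$, we have $\int w_\kappa^{(1)}\mathcal H\chi\,dt=\int\omega_\kappa\chi\,dt$ for each function $\chi$ below, all of which vanish at $t=0$. For any $a(t)$,

$$
\mathcal H\big(a\dot\omega_\kappa-\tfrac12\dot a\,\omega_\kappa\big)=\Big[-\frac12\partial_t^3a+\frac{\kappa^2E}{u^2}(2u\dot a-a)\Big]\omega_\kappa .
\tag{A3}
$$

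With $d=4\kappa^2-1$, this identity gives

$$
s_\kappa=\tfrac12\omega_\kappa+\mathcal H\Big[\chi_A+\frac{\kappa^2+1}{4\kappa^2}\chi_M+\chi_B\Big],
$$

$$
\chi_A=\frac{u-t}2\,\omega_\kappa+\frac{2(u-t)\dot\omega_\kappa-u\omega_\kappa}{4\kappa^2},\qquad
\chi_M=\frac{2u\dot\omega_\kappa-u\omega_\kappa-\kappa\,\partial_\kappa\omega_\kappa}{d},
$$

$$
\chi_B=\frac{uE\omega_\kappa-u^2\dot\omega_\kappa}{2(\kappa^2-1)}\quad(\kappa\ge2),\qquad
\chi_B=u\,{\rm Li}_2(x)-t\omega-\frac{u^2\omega}4+\frac u8\quad(\kappa=1).
$$

Here $\mathcal H\chi_M=E\omega_\kappa$ and $\mathcal H\chi_B=u\delta_{\kappa1}-\frac12E(4u+3)\omega_\kappa$.

Define $z_n=\sum_{m>\kappa}m^{-n}+\frac12\kappa^{-n}$. The Wronskian of $w_\kappa$ and $\omega_\kappa$ at $t=0$ gives

$$
b^2\!\int w_\kappa\omega_\kappa\,dt=\nu_\kappa-\kappa-\kappa^2\big[\psi(1+\nu_\kappa+b)+\psi(1+\nu_\kappa-b)-2\psi(1+\kappa)\big].
$$

Expanding the right side as $b^2I_0+b^4I_1+\cdots$,

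$$
I_0=2\kappa^2z_3-\kappa z_2,\qquad I_1=\frac{z_2}{4\kappa}+\frac{z_3}2-3\kappa z_4+2\kappa^2z_5 .
$$

Let $m_j=\int u^j\omega_\kappa^2\,du$. The standard integral

$$
\int_1^\infty Q_kQ_l\,dz=\frac{\psi(k+1)-\psi(l+1)}{(k-l)(k+l+1)}
$$

gives $m_0$. Integrating (A3) with $a=u^2$ against $\omega_\kappa$ gives $m_1$ for $\kappa\ge2$. The results are

$$
m_0=\frac{2\kappa^3z_2-2\kappa^2+1}{d},\qquad (\kappa^2-1)(4m_1+3m_0)=1 .
$$

Consequently

$$
M_\kappa\equiv\int\omega_\kappa\chi_M\,dt=\frac{I_0-\frac\kappa2\partial_\kappa I_0-2m_0}{d}=\frac{3\kappa^3z_4-\kappa^2z_3-\frac12\kappa z_2-2m_0}{d},
$$

$$
\frac{2T_\kappa}\kappa=\frac{I_1}\kappa+\frac1\kappa\int(u-t)\omega_\kappa^2\,dt+\frac{I_0-m_0}{\kappa^3}+\frac{(\kappa^2+1)M_\kappa}{2\kappa^3}+\frac{2X_\kappa}\kappa .
\tag{A4}
$$

Here $X_\kappa=\int\omega_\kappa\chi_B\,dt$. It equals $m_1/(\kappa^2-1)$ for $\kappa\ge2$, and $X_1$ follows from the table.

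*The sums.* The second term of (A4) is summed with $\sum2\omega_\kappa^2/\kappa=L-x$. For the others we interchange the sums over $\kappa$ and $m$. With $\lambda_j=\sum1/(\kappa d^j)$,

$$
\sum\frac{z_2}{\kappa^2}=\frac54\zeta_4,\qquad \sum\frac{z_3}\kappa=\frac34\zeta_4,\qquad \sum z_4=\zeta_3-\frac{\zeta_4}2,\qquad \sum\kappa z_5=\frac{\zeta_3}2,
$$

$$
\sum\frac{z_2}d=\frac{\zeta_2}2-\lambda_1,\qquad \sum\frac{z_4}d=\frac{\zeta_4}2+\zeta_3-4\lambda_1,\qquad
\sum\Big(\frac{\kappa z_3}d+\frac{z_2}{d^2}\Big)=\frac{45}{32}\zeta_4-\frac{\zeta_2+\lambda_1}2-\lambda_2 .
$$

The last sum uses

$$
\sum_{m\ge k\ge1}\Big[\frac1{m^3(2k-1)}+\frac1{m^2(2k-1)^2}\Big]=\frac{\pi^4}{32},
$$

which is the partial-fraction expansion of $2\sum_{i,j\ {\rm odd}}(ij)^{-2}$ with $i+j=2m$. The fourth term of (A4) decomposes as

$$
\frac{(\kappa^2+1)M_\kappa}{\kappa^3}=\frac{z_2}{2\kappa^2}+\frac{z_3}\kappa+\frac{3z_4}4-\frac{m_0}{2\kappa^3}+\frac{15z_4-10z_2}{4d}-5\Big(\frac{\kappa z_3}d+\frac{z_2}{d^2}\Big)+\frac{5(2\kappa^2-1)}{2\kappa^3d^2},
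$$

and $\lambda_1$ and $\lambda_2$ cancel in its sum. The fifth term needs

$$
\sum_{\kappa\ge2}\frac1{\kappa(\kappa^2-1)^2}=\frac1{16},\qquad \sum_{\kappa\ge2}\frac{m_0}{\kappa(\kappa^2-1)}=\frac7{18}\zeta_2-\frac13\zeta_3-\frac29 .
$$

The contributions are as follows.

| Term of (A4) | Sum over $\kappa$ |
|---|---|
| first | $\frac{35}{16}\zeta_4-2\zeta_3$ |
| second | $\frac12(3-\zeta_2-\zeta_3)$ |
| third | $\frac14\zeta_4+\zeta_3-\zeta_2$ |
| fourth | $-\frac{133}{64}\zeta_4+\frac54\zeta_3+\frac38\zeta_2$ |
| fifth, $\kappa\ge2$ | $\frac12\zeta_3-\frac7{12}\zeta_2+\frac{35}{96}$ |
| fifth, $\kappa=1$ | $-\frac72\zeta_4+2\zeta_3+\frac{11}6\zeta_2-\frac{107}{96}$ |

Their total is $-\frac{201}{64}\zeta_4+\frac94\zeta_3+\frac18\zeta_2+\frac34$. Adding (A2) and $\nu+\frac12$, and setting $b^2=-g^2$,

$$
J=\frac32+\Big(\zeta_2-\frac74\Big)g^2+\Big(-\frac{129}{64}\zeta_4+3\zeta_3+\frac38\zeta_2-\frac{33}{16}\Big)g^4+O(g^6).
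$$

Substitution in (2) gives (6).

## Appendix B: The three-loop vacuum-polarization diagrams

We use the regulator of [4]: $D=3-2\epsilon$ spatial dimensions and a photon mass $m_\gamma$, with $\mu=m_\gamma=1$. In position space, the vertex diagram with two static potentials is

$$
\mathcal M=\int_0^\infty\!dr\,U_2(r)\,r^{1-D}\int_0^r\!dr'\,r'^{D-1}U_1(r').
$$

For two Yukawa potentials, $\mathcal M=g^2(\frac1{8\epsilon}-\frac14)$, in agreement with [4].

Put $a_e=n_e\alpha/3\pi$. A fermion loop multiplies a potential of momentum $k$ by

$$
-a_e\Big(\frac1\epsilon+\frac53\Big)\frac{(k^2)^{1-\epsilon}}{k^2+1}.
$$

Apart from the prefactor, at $\epsilon=0$ this replaces $e^{-r}/r$ by $(1-r/2)e^{-r}/r$. Separating the small-$r$ pole from the finite integral, the insertions in $U_1$ and $U_2$ give, up to finite terms,

$$
\mathcal M_1=-g^2a_e\Big(\frac1\epsilon+\frac53\Big)\Big[\frac1{12\epsilon(1+\epsilon)}-\frac{\ln2}2\Big],\qquad
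\mathcal M_2=-g^2a_e\Big(\frac1\epsilon+\frac53\Big)\Big[\frac1{12\epsilon}-\frac34+\frac{\ln2}2\Big].
$$

In units of $n_e\pi^2Z^2(\alpha/4\pi)^3$, their single poles are $\frac{32}3\ln2-\frac{32}{27}$ and $-\frac{32}3\ln2+\frac{352}{27}$. The first agrees with Eq. (49) of [4]. In Eq. (50) of that work (arXiv version), the second has $\frac{32}{27}$ in place of $\frac{352}{27}$, so that the two cancel.

Charge renormalization adds $(2a_e/\epsilon)\mathcal M$. The photon mass must also be renormalized, $m_{\gamma,0}^2=m_\gamma^2(1+a_e/\epsilon)$. Since $\mathcal M\propto(m_{\gamma,0}^2)^{-2\epsilon}$, this adds $-g^2a_e/4\epsilon$, a term absent from Eq. (26) of [4]. The total is

$$
g^2a_e\Big[\frac1{12\epsilon^2}+\frac1\epsilon\Big(\frac59-\frac12-\frac14\Big)\Big]=g^2a_e\Big[\frac1{12\epsilon^2}-\frac7{36\epsilon}\Big].
$$

At three loops, $\gamma_{\mathcal O}$ is $-6$ times the single pole. This gives $\frac{14}9n_e\,g^2\,\alpha/4\pi$, in agreement with (2). Keeping only the charge counterterm $-\frac12$ in the single pole reproduces the value $4n_e$ of [4].
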